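\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ltwo}{\mathsf{L}^2}
\newcommand{\Hone}{\mathsf{H}^1}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Predefined gaps of periodic quantum graphs]{Predefined spectral gaps of periodic quantum graphs: a short proof with the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

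\begin{abstract}
Let $\Gamma$ be a $\mathbb{Z}^n$-periodic metric graph other than a line, and let $m\in\mathbb{N}$. Khrabustovskyi proved that the operator $-\varepsilon^{-1}\mathrm{d}^2/\mathrm{d}x^2$ on $\Gamma$, with suitable couplings of $\delta$ and $\delta'$ type, has at least $m$ spectral gaps for small $\varepsilon$. He also located the first $m$ gaps and the bottom of the spectrum up to an error $O(\varepsilon^{1/2})$. We derive this theorem from a single elementary inequality for the quadratic form on a period cell. The proof gives explicit constants and improves the error to $O(\varepsilon)$, which is optimal. As an application, we show that for fixed small $\varepsilon$ the bottom of the spectrum and both endpoints of each of the first $m$ gaps can be prescribed exactly.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

A \emph{quantum graph} is a metric graph equipped with a self-adjoint operator, given by a differential expression on the edges and by coupling conditions at the vertices; see \cite{BK13} for the general theory. If the graph and the operator are periodic, the spectrum is a union of compact intervals, the \emph{bands}. Consecutive bands may or may not be separated by a \emph{gap}. Waves with energy in a gap cannot travel through the graph, so one would like to create gaps and to choose where they lie.

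Gaps can be produced by attaching decorations to the graph \cite{SA00,Ku05} or by changing the vertex conditions \cite{Ex96}. Barseghyan and Khrabustovskyi \cite{BK15} used both means to construct operators whose first $m$ gaps tend to given intervals. Khrabustovskyi \cite{Kh20} then showed that vertex conditions alone suffice, on any periodic graph other than a line. His main result \cite[Theorem~1.1]{Kh20} concerns an operator $\Ham_\eps$ acting as $-\eps^{-1}\mathrm{d}^2/\mathrm{d}x^2$ on the edges. It describes the spectrum of $\Ham_\eps$ up to energies of order $\eps^{-1}$, with an error $O(\eps^{1/2})$ in the band edges. More recently, Khrabustovskyi and Muranova \cite{KM26} prescribed the spectrum exactly for weighted discrete Laplacians on a particular brush-shaped graph.

The proof in \cite{Kh20} studies four problems on a period cell: Neumann, Dirichlet, periodic and antiperiodic. The Neumann and antiperiodic eigenvalues are compared with those of two matrices by a lemma of Exner and Post \cite{EP05} on operators in different Hilbert spaces, whose hypotheses are checked by a chain of Poincar\'e and trace estimates. A separate argument shows that the $(m+1)$st band is long. It uses Simon's theorem on monotone forms \cite{Si78} and a passage from strong to norm resolvent convergence.

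In this note we show that \emph{all the required lower bounds, including the one for the $(m+1)$st band, follow from one elementary inequality}, namely \eqref{key} below. We write a function on the cell as a step function plus a remainder. The kinetic energy sees only the remainder, and half of it absorbs all vertex terms involving the remainder, at a cost $O(\eps)$. Apart from the Floquet--Bloch description of the spectrum, we use only the min-max principle and the Cauchy--Schwarz inequality. No auxiliary Neumann or Dirichlet operators, comparison lemmas or convergence theorems are needed, and the signs of the coupling constants play no role. The resulting rate $O(\eps)$ is optimal.

Several ingredients are not new. Testing the band edges with the periodic and antiperiodic problems, and using step functions as the limit space, are ideas of \cite{BK15,Kh20}; our upper bounds are obtained as in \cite{Kh20}. Splitting a form along the kernel of its dominant part is a classical device of perturbation theory \cite{Ka66}. Grubi\v{s}i\'c \cite{Gr09} uses block decompositions to obtain errors of the order of the inverse coupling for abstract large coupling problems. None of these results is invoked in the proof.

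Section~\ref{sec1} describes the operator and states the theorem, which is proved in Section~\ref{sec2}. Section~\ref{sec3} applies it to the inverse problem. There we prescribe exactly all the endpoints of the first $m$ gaps and the bottom of the spectrum, whereas in \cite{Kh20} this is done for the left endpoints.

\section{Setting of the problem and main result}\label{sec1}

The setting is that of \cite{Kh20}.

\subsection{The graph and its fundamental domain}

Let $\Gamma$ be a connected, locally finite metric graph with edges of finite length, on which $\Z^n$ acts by translations $x\mapsto i\cdot x$. Let $Y$ be a compact fundamental domain: the sets $i\cdot Y$ form a locally finite cover of $\Gamma$, and any two of them share only finitely many points. We write $\U_Y$ for the set of points of $Y$ that lie in some $i\cdot Y$ with $i\ne0$. Interior points of edges may be declared vertices whenever convenient.

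Fix $m\in\N$. We assume that $Y=Y_0\cup\dots\cup Y_m$, where
\begin{enumerate}
\item[(i)] each $Y_j$ is a compact connected subgraph, of total length $l_j>0$;
\item[(ii)] $\U_Y$ is contained in $Y_0$ and does not meet $Y_1,\dots,Y_m$;
\item[(iii)] $Y_1,\dots,Y_m$ are pairwise disjoint;
\item[(iv)] for $j\ge1$ the set $\V_j:=Y_0\cap Y_j$ consists of $N_j\ge1$ vertices;
\item[(v)] $Y_0$ has a marked vertex $\wt v$ outside $\U_Y\cup Y_1\cup\dots\cup Y_m$.
\end{enumerate}
As observed in \cite{BK15,Kh20}, this can be arranged by enlarging the periods, unless $\Gamma$ is a line.\footnote{Here is an argument. If $\Gamma$ is not a line, it has a cycle or a pendant edge. Otherwise it would be a tree without leaves, branching within a bounded distance of every point, and its balls would grow exponentially, which periodicity forbids. Take a finite connected subgraph $T$ containing $m$ disjoint translates of this cycle or edge, and take $r$ so large that the $r\Z^n$-translates of $T$ are disjoint. Let $Y\supset T$ be a maximal connected subgraph with at most one edge in each $r\Z^n$-orbit. The union of its $r\Z^n$-translates contains every edge adjacent to it, so it is $\Gamma$. Let $Y_j$ be a closed segment inside an edge of the $j$th cycle, or the outer half of the $j$th pendant edge. Let $Y_0$ be the closure of the rest of $Y$, and $\wt v$ an interior point of one of its edges.}

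\subsection{The operator $\Ham_\eps$}

Let $W:=\bigoplus_{j=0}^m\Hone(Y_j)\subset\Ltwo(Y)$. Thus $u\in W$ has components $u_j$ that are continuous on $Y_j$ and of class $\Hone$ on each edge, and $u$ has two values $u_0(v)$, $u_j(v)$ at a vertex $v\in\V_j$. We write $\|\cdot\|$ for the norm of $\Ltwo(Y)$, $\|u\|_\infty:=\max_j\max_{Y_j}|u_j|$, and $u'$ for the edgewise derivative.

Given real numbers $\alpha_j\ne0$, $\beta_j\ne0$ ($j=1,\dots,m$) and $\gamma$, and given $\eps>0$, define on $W$ the quadratic forms
\begin{equation}\label{form}
\q[u]:=\sum_{j=1}^m\sum_{v\in\V_j}\alpha_j|u_0(v)-\beta_ju_j(v)|^2+\gamma|u_0(\wt v)|^2,
\qquad
\h_\eps[u]:=\eps^{-1}\|u'\|^2+\q[u].
\end{equation}
The sesquilinear form of $\q$ satisfies
\begin{equation}\label{M}
|\q[u,w]|\le M\|u\|_\infty\|w\|_\infty,\qquad
M:=|\gamma|+\sum_{j=1}^m|\alpha_j|N_j(1+|\beta_j|)^2.
\end{equation}

For a function $u$ on $\Gamma$ put $u^i(x):=u(i\cdot x)$, $x\in Y$. Consider the form $\sum_{i\in\Z^n}\h_\eps[u^i]$ on those $u\in\Ltwo(\Gamma)$ for which all $u^i$ lie in $W$, $u'\in\Ltwo(\Gamma)$, and $u$ is continuous at the points of all the sets $i\cdot\U_Y$. It is densely defined, lower semibounded and closed, and $\Ham_\eps$ is the associated self-adjoint operator. This operator acts as $-\eps^{-1}\mathrm{d}^2/\mathrm{d}x^2$ on the edges. It has $\delta$-couplings at the translates of $\wt v$, couplings of $\delta'$ type at the translates of $\V_j$, and Kirchhoff conditions elsewhere. We shall work only with the forms.

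\subsection{Main result}

Set $A_j:=\alpha_j\beta_j^2N_j/l_j$ for $j=1,\dots,m$. These numbers are assumed to be distinct and are labelled in increasing order. Let
\begin{equation}\label{F}
F(\lambda):=\lambda\Bigl(l_0+\sum_{j=1}^m\frac{A_jl_j}{\beta_j^2(A_j-\lambda)}\Bigr)
=l_0\lambda+\sum_{j=1}^m\frac{l_j}{\beta_j^2}\Bigl(\frac{A_j^2}{A_j-\lambda}-A_j\Bigr).
\end{equation}
By the second expression, $F$ increases strictly from $-\infty$ to $+\infty$ on each of the $m+1$ components of $\R\setminus\{A_1,\dots,A_m\}$. So the equation $F(\lambda)=\gamma$ has one root in each of them, and we label these roots so that
\begin{equation}\label{interlace}
B_0<A_1<B_1<\dots<A_m<B_m.
\end{equation}
Let $g$ be the least distance between neighbours in \eqref{interlace}. With $L:=l_0+\dots+l_m$ and $\ell:=\min_{0\le j\le m}l_j$, put
\begin{equation}\label{constants}
\Lambda_0:=\frac1{2L^2},\qquad C:=\frac{4M^2L}{\ell},\qquad
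\eps_0:=\min\Bigl\{\frac1{4ML},\ \frac{\Lambda_0}{1+|B_m|},\ \frac gC\Bigr\}.
\end{equation}

\begin{theorem}\label{th1}
For $0<\eps<\eps_0$ one has
\begin{equation}\label{th1:spec}
\sigma(\Ham_\eps)\cap(-\infty,\Lambda_0\eps^{-1}]
=[B_{0,\eps},\Lambda_0\eps^{-1}]\setminus\bigcup_{j=1}^m(A_{j,\eps},B_{j,\eps}),
\end{equation}
where
\begin{gather}
B_{0,\eps}<A_{1,\eps}<B_{1,\eps}<\dots<A_{m,\eps}<B_{m,\eps}<\Lambda_0\eps^{-1},\label{th1:inter}\\
0\le A_j-A_{j,\eps}\le C\eps\quad(1\le j\le m),\qquad
0\le B_j-B_{j,\eps}\le C\eps\quad(0\le j\le m).\label{th1:estim}
\end{gather}
\end{theorem}

Since $\Lambda_0$ depends only on $Y$ and $C\eps\le C\eps_0^{1/2}\eps^{1/2}$, this contains \cite[Theorem~1.1]{Kh20}.

\section{Proof of Theorem~\ref{th1}}\label{sec2}

Throughout this section $0<\eps<\eps_0$.

\subsection{Preliminaries}

Let $\T^n:=\{\theta\in\mathbb{C}^n:|\theta_1|=\dots=|\theta_n|=1\}$. For $\theta\in\T^n$ let $W^\theta$ consist of those $u\in W$ for which
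\[
u_0(i\cdot y)=\theta_1^{i_1}\cdots\theta_n^{i_n}\,u_0(y)
\quad\text{whenever } i\in\Z^n \text{ and } y,\ i\cdot y\in\U_Y .
\]
The form $\h_\eps$ on $W^\theta$ defines an operator in $\Ltwo(Y)$ with discrete spectrum. By the min-max principle \cite[Section~4.5]{Da95} its eigenvalues are
\begin{equation}\label{minmax}
\lambda_k(\theta)=\min_{\substack{V\subset W^\theta\\ \dim V=k}}\ \max_{u\in V\setminus\{0\}}\frac{\h_\eps[u]}{\|u\|^2},\qquad k\in\N.
\end{equation}
Floquet--Bloch theory \cite[Chapter~4]{BK13} states that each $\lambda_k$ is continuous on $\T^n$ and that
\begin{equation}\label{floquet}
\sigma(\Ham_\eps)=\bigcup_{k\in\N}I_k,\qquad I_k:=\lambda_k(\T^n)=[\min\lambda_k,\max\lambda_k].
\end{equation}

Put $\theta_p:=(1,\dots,1)$ and $\theta_a:=-\theta_p$. There are points $y_+,y_-\in Y_0$ such that
\begin{equation}\label{opposite}
u_0(y_+)+u_0(y_-)=0\qquad\text{for all }u\in W^{\theta_a}.
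\end{equation}
Indeed, the union of the cells $i\cdot Y$ with $i_1+\dots+i_n$ even and the union of the remaining cells are closed sets covering the connected graph $\Gamma$, so they meet. Hence $y_-=i\cdot y_+$ for some $y_\pm\in\U_Y$ and some $i$ with odd sum.

\subsection{Step functions and upper bounds}

Let $S\subset W$ be the space of functions $c$ that take a constant value $c_j$ on each $Y_j$, and let $S_0:=\{c\in S:c_0=0\}$. Both spaces carry the scalar product of $\Ltwo(Y)$.

\begin{lemma}\label{lm:step}
The eigenvalues of the form $\q$ on $S_0$ are $A_1,\dots,A_m$. Its eigenvalues on $S$ are $B_0,\dots,B_m$.
\end{lemma}

\begin{proof}
For $c\in S$ we have
\[
\q[c]=\gamma|c_0|^2+\sum_{j=1}^mA_jl_j\Bigl|c_j-\frac{c_0}{\beta_j}\Bigr|^2,
\qquad \|c\|^2=\sum_{j=0}^ml_j|c_j|^2 .
\]
Setting $c_0=0$ gives the first claim. For real $\lambda\notin\{A_1,\dots,A_m\}$, completing the squares gives
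\[
\q[c]-\lambda\|c\|^2=\bigl(\gamma-F(\lambda)\bigr)|c_0|^2
+\sum_{j=1}^ml_j(A_j-\lambda)\Bigl|c_j-\frac{A_jc_0}{\beta_j(A_j-\lambda)}\Bigr|^2 .
\]
This form is degenerate when $F(\lambda)=\gamma$. So $B_0,\dots,B_m$ are eigenvalues, and there are no others because $\dim S=m+1$.
\end{proof}

On step functions $\h_\eps=\q$. Moreover $S\subset W^{\theta_p}$, and $S_0\subset W^\theta$ for every $\theta$. Restricting the minimum in \eqref{minmax} to subspaces of $S$ or of $S_0$, we get
\begin{equation}\label{upper}
\lambda_k(\theta_p)\le B_{k-1}\quad(k\le m+1),\qquad
\lambda_k(\theta)\le A_k\quad(k\le m,\ \theta\in\T^n).
\end{equation}

\subsection{Lower bounds}

\begin{lemma}\label{lm:lower}
One has
\begin{gather}
\lambda_k(\theta)\ge B_{k-1}-C\eps\quad(k\le m+1,\ \theta\in\T^n),\label{lowerB}\\
\lambda_k(\theta_a)\ge A_k-C\eps\quad(k\le m),\qquad
\lambda_{m+1}(\theta_a)\ge\Lambda_0\eps^{-1}.\label{lowerA}
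\end{gather}
\end{lemma}

\begin{proof}
For \eqref{lowerB} take $K:=S$ and any $\theta$; for \eqref{lowerA} take $K:=S_0$ and $\theta=\theta_a$. Write $u\in W^\theta$ as $u=c+w$, where $c$ is the orthogonal projection of $u$ onto $K$. Then $c,w\in W$ and $w'=u'$; we do not need $c$ or $w$ to lie in $W^\theta$.

Integration along a simple path in $Y_j$ and the Cauchy--Schwarz inequality give
\[
|w_j(x)-w_j(y)|\le L^{1/2}\|w'\|,\qquad x,y\in Y_j .
\]
Unless $K=S_0$ and $j=0$, the function $w_j$ has mean zero, and we average over $y\in Y_j$. In the remaining case $w_0=u_0$, and we average over the two points $y=y_\pm$ of \eqref{opposite}. Either way $w_j(y)$ averages to zero, so
\begin{equation}\label{sup}
\|w\|_\infty\le L^{1/2}\|w'\|,\qquad\text{and hence}\qquad\|w\|\le L\|w'\| .
\end{equation}
Also $\|c\|_\infty\le\ell^{-1/2}\|c\|$. By \eqref{M} and \eqref{constants},
\begin{align*}
|\q[w]|&\le ML\|w'\|^2\le\frac1{4\eps}\|w'\|^2,\\
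2|\q[c,w]|&\le C^{1/2}\|c\|\,\|w'\|\le C\eps\|c\|^2+\frac1{4\eps}\|w'\|^2 .
\end{align*}
Inserting these bounds into $\h_\eps[u]=\eps^{-1}\|w'\|^2+\q[c]+2\operatorname{Re}\q[c,w]+\q[w]$, we obtain
\begin{equation}\label{key}
\h_\eps[u]\ \ge\ \q[c]-C\eps\|c\|^2+\frac1{2\eps}\|w'\|^2
\ \ge\ \q[c]-C\eps\|c\|^2+\frac{\Lambda_0}{\eps}\|w\|^2 .
\end{equation}

Let $k\le\dim K$ and let $\mu_k$ be the $k$th eigenvalue of $\q$ on $K$. By Lemma~\ref{lm:step} it equals $B_{k-1}$ if $K=S$ and $A_k$ if $K=S_0$; in both cases $\mu_k\le B_m<\Lambda_0\eps^{-1}$. Every $k$-dimensional subspace of $W^\theta$ contains some $u\ne0$ orthogonal to the first $k-1$ eigenvectors of $\q$ on $K$. Its projection $c$ is orthogonal to them too, so $\q[c]\ge\mu_k\|c\|^2$, and \eqref{key} gives
\[
\h_\eps[u]\ge(\mu_k-C\eps)\bigl(\|c\|^2+\|w\|^2\bigr)=(\mu_k-C\eps)\|u\|^2 .
\]
Thus $\lambda_k(\theta)\ge\mu_k-C\eps$. Finally, if $K=S_0$, every $(m+1)$-dimensional subspace of $W^{\theta_a}$ contains some $u\ne0$ with $c=0$. For this $u$, \eqref{key} gives $\h_\eps[u]\ge\Lambda_0\eps^{-1}\|u\|^2$.
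\end{proof}

\subsection{End of the proof}

Define $B_{k-1,\eps}:=\min I_k$ for $k\le m+1$ and $A_{k,\eps}:=\max I_k$ for $k\le m$. By \eqref{upper} and Lemma~\ref{lm:lower},
\[
B_{k-1}-C\eps\le B_{k-1,\eps}\le\lambda_k(\theta_p)\le B_{k-1},\qquad
A_k-C\eps\le\lambda_k(\theta_a)\le A_{k,\eps}\le A_k .
\]
This is \eqref{th1:estim}. It implies \eqref{th1:inter}, since $C\eps<g$ and $B_m<\Lambda_0\eps^{-1}$. The first $m$ bands are $[B_{k-1,\eps},A_{k,\eps}]$. The band $I_{m+1}$ contains $[B_{m,\eps},\Lambda_0\eps^{-1}]$ by \eqref{lowerA}, and all $I_k$ with $k\ge m+1$ lie in $[B_{m,\eps},\infty)$. Now \eqref{th1:spec} follows from \eqref{floquet}, and the proof of Theorem~\ref{th1} is complete. \qed

\begin{remark}
The order $\eps$ in \eqref{th1:estim} cannot be improved. Let $\gamma\ne0$ and let $c\in S$ be a normalized eigenvector for $B_0$. Then $c_0\ne0$, because $B_0<A_1$. Choose $w\in W$ of mean zero, supported in a small neighbourhood of $\wt v$, with $w_0(\wt v)=-\gamma c_0$. For fixed $t>0$ the Rayleigh quotient of $c+t\eps w\in W^{\theta_p}$ equals
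\[
B_0-\eps\bigl(2t\gamma^2|c_0|^2-t^2\|w'\|^2\bigr)+O(\eps^2).
\]
Taking $t$ small shows that $\liminf_{\eps\to0}(B_0-B_{0,\eps})/\eps>0$.
\end{remark}

\begin{remark}
Let $\Lambda\ge L^{-2}$ be the infimum of $\|u'\|^2/\|u\|^2$ over nonzero $u\in W^{\theta_a}$ orthogonal to $S_0$. The first inequality in \eqref{key} gives $\lambda_{m+1}(\theta_a)\ge\Lambda/(2\eps)$. So \eqref{th1:spec} also holds with $\Lambda/2$ in place of $\Lambda_0$, which is the value chosen in the proof in \cite{Kh20}.
\end{remark}

\section{Control over the endpoints of the gaps}\label{sec3}

Let $\mathcal{P}\subset\R^{2m+1}$ be the open set of all $\wt p=(\wt B_0,\wt A_1,\wt B_1,\dots,\wt A_m,\wt B_m)$ with strictly increasing entries and all $\wt A_j\ne0$. Every such tuple occurs as the chain \eqref{interlace}. This is \cite[Theorem~3.1]{Kh20}; we include a proof by partial fractions. A similar factorization is used in \cite[Section~4]{KM26}.

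\begin{theorem}\label{th2}
For $\wt p\in\mathcal{P}$ the numbers
\[
\rho_j:=l_0(\wt A_j-\wt B_0)(\wt B_j-\wt A_j)\prod_{\substack{1\le k\le m\\ k\ne j}}\frac{\wt B_k-\wt A_j}{\wt A_k-\wt A_j},\qquad j=1,\dots,m,
\]
are positive, and the coupling constants
\begin{equation}\label{couplings}
\alpha_j=\frac{\rho_j}{N_j\wt A_j},\qquad
\beta_j=|\wt A_j|\sqrt{\frac{l_j}{\rho_j}},\qquad
\gamma=l_0\wt B_0\prod_{k=1}^m\frac{\wt B_k}{\wt A_k}
\end{equation}
yield $A_j=\wt A_j$ and $B_j=\wt B_j$ for all $j$.
\end{theorem}

\begin{proof}
Each factor of $\rho_j$ is positive, and $A_j=\wt A_j$ by substitution. The function $F$ in \eqref{F} and the function
\[
R(\lambda):=l_0(\lambda-\wt B_0)\prod_{k=1}^m\frac{\lambda-\wt B_k}{\lambda-\wt A_k}
\]
have the same simple poles $\wt A_j$, with the same residues $-\rho_j$, and both are $l_0\lambda+O(1)$ at infinity. Hence $F-R$ is constant, equal to $F(0)-R(0)=\gamma$. So the roots of $F(\lambda)=\gamma$ are the $\wt B_j$.
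\end{proof}

In \cite[Theorem~3.2]{Kh20} the left endpoints of the gaps are placed exactly by varying the $\alpha_j$ alone, using an intermediate value theorem for monotone maps from \cite{HKP97}. If all $2m+1$ coupling constants may vary, all $2m+1$ endpoints can be placed. The topological passage from approximate to exact spectral data is in the spirit of Colin de Verdi\`ere \cite{CdV87}.

\begin{theorem}\label{th3}
For every $\wt p\in\mathcal{P}$ there is $\wt\eps>0$ such that, for each $\eps\in(0,\wt\eps)$, the constants $\alpha_j,\beta_j,\gamma$ can be chosen so that
\[
\sigma(\Ham_\eps)\cap(-\infty,\Lambda_0\eps^{-1}]
=[\wt B_0,\Lambda_0\eps^{-1}]\setminus\bigcup_{j=1}^m(\wt A_j,\wt B_j),
\qquad \wt B_m<\Lambda_0\eps^{-1}.
\]
\end{theorem}

\begin{proof}
Take a cube $Q=\{p:|p-\wt p|_\infty\le\delta\}\subset\mathcal{P}$ with $\delta>0$. To each $p\in Q$ assign the coupling constants \eqref{couplings}, with $p$ in place of $\wt p$. They depend continuously on $p$, and so do $C$ and $\eps_0$ in \eqref{constants}. Choose $\wt\eps>0$ such that $\wt\eps\le\eps_0$ and $C\wt\eps\le\delta$ on $Q$, and fix $\eps<\wt\eps$. By Theorems~\ref{th1} and~\ref{th2}, the vector $E(p):=(B_{0,\eps},A_{1,\eps},\dots,B_{m,\eps})$ satisfies
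\begin{equation}\label{close}
|E(p)-p|_\infty\le\delta,\qquad p\in Q.
\end{equation}

We check that $E$ is continuous. Fix $p\in Q$ and mark with a hat the objects belonging to $\hat p\in Q$. By \eqref{form}, $|\hat\h_\eps[u]-\h_\eps[u]|\le\eta\|u\|_\infty^2$ on $W$, where $\eta\to0$ as $\hat p\to p$. For $u\in W^\theta$, \eqref{sup} with $K=S$ gives $\|u\|_\infty^2\le2\ell^{-1}\|u\|^2+2L\|u'\|^2$. Since $\eps^{-1}\ge4ML$, it follows that
\[
\h_\eps[u]\ge4ML\|u'\|^2-M\|u\|_\infty^2\ge M\|u\|_\infty^2-4M\ell^{-1}\|u\|^2 .
\]
Therefore $|\hat\h_\eps[u]-\h_\eps[u]|\le\eta\bigl(M^{-1}\h_\eps[u]+4\ell^{-1}\|u\|^2\bigr)$. For $\eta<M$, \eqref{minmax} yields
\[
|\hat\lambda_k(\theta)-\lambda_k(\theta)|\le\eta\bigl(M^{-1}\lambda_k(\theta)+4\ell^{-1}\bigr).
\]
So $\hat\lambda_k\to\lambda_k$ uniformly on $\T^n$, and $E(\hat p)\to E(p)$.

By \eqref{close}, the continuous map $p\mapsto\wt p+p-E(p)$ sends $Q$ into itself. Brouwer's theorem provides a fixed point $p$, and then $E(p)=\wt p$. Theorem~\ref{th1}, applied with the coupling constants assigned to $p$, gives the claim.
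\end{proof}

\end{document}
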